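\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ranks of forms of border rank 4]{A short proof of the rank
stratification of the fourth secant variety of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballico and Bernardi determined the symmetric ranks of the forms of border
rank $4$ through a long analysis of the $0$-dimensional schemes of degree $4$.
We give a short proof, which treats all degrees $d\ge 3$ and all numbers of
variables together. It rests on an extension of Sylvester's theorem on binary
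forms: a form of border rank $k\le 4$ with $e+1$ essential variables has rank
at most $ed+2-k$, with equality unless it is a sum of two non-zero forms on
which both rank and border rank are additive. We also find that two strata in
the original list are empty.
\end{abstract}

\maketitle

\section*{Introduction}

Let $m\ge 1$ and $d\ge 3$ be integers, let $\K$ be an algebraically closed
field of characteristic $0$, and let $V$ be the space of linear forms in $m+1$
variables over $\K$. The Veronese variety $X_{m,d}$ is the image of
\[
\nu_{m,d}\colon \PP(V)\to \PP(S^dV),\qquad [L]\mapsto [L^d].
\]
The \emph{(symmetric) rank} $r(F)$ of a form $F\in S^dV$ is the least number
of summands in an expression $F=L_1^d+\cdots+L_r^d$ with $L_i\in V$. The secant
variety $\sigma_k(X_{m,d})$ is the closure of the set of points of rank at most
$k$, and the \emph{border rank} $b(F)$ is the least $k$ with
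$[F]\in\sigma_k(X_{m,d})$. We put $r(0)=b(0)=0$. For $F\ne0$ we write $e(F)+1$
for the number of \emph{essential variables} of $F$, that is, the least
dimension of a subspace $V'\subseteq V$ with $F\in S^dV'$.

The rank may be much larger than the border rank, and this leads to the
following problem.

\begin{question}\label{Q}
For which integers $r$ is the stratum
\[
\sigma_{k,r}(X_{m,d}):=\{[F]\in\PP(S^dV)\mid b(F)=k,\ r(F)=r\}
\]
non-empty?
\end{question}

For binary forms the answer goes back to Sylvester (see \cite{cs},
\cite[Theorem 4.1]{lt}). For $k=2,3$ it was given by Bernardi, Gimigliano and
Id\`a \cite{bgi}:
\begin{itemize}
\item a form of border rank $2$ has rank $2$ or $d$;
\item a form of border rank $3$ has rank $3$, $d-1$, $d+1$ or $2d-1$.
\end{itemize}
The case $k=4$ is the main theorem of Ballico and Bernardi \cite{bb}. Our
purpose is to give a short proof of it, in the following form.

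\begin{theorem}\label{main}
The stratum $\sigma_{4,r}(X_{m,d})$ is non-empty if and only if
\begin{equation}\label{list}
r\in\{4,\ d-2,\ d,\ d+2,\ 2d-2,\ 2d,\ 3d-2\}
\quad\text{and}\quad 4\le r\le \min\{m,3\}\,d-2 .
\end{equation}
Explicitly, $\sigma_4(X_{m,d})\setminus\sigma_3(X_{m,d})$ is the union of the
strata $\sigma_{4,r}(X_{m,d})$, all non-empty, with
\begin{itemize}
\item[(a)] $r=4,\ d-2$, if $m=1$ and $d\ge6$;
\item[(b)] $r=4$, if $m=2$ and $d=3$; in this case $\sigma_4(X_{2,3})=\PP^9$;
\item[(c)] $r=4,\ 6$, if $m=2$ and $d=4$;
\item[(d)] $r=4,\ 5,\ 7,\ 8$, if $m=2$ and $d=5$;
\item[(e)] $r=4,\ d-2,\ d,\ d+2,\ 2d-2$, if $m=2$ and $d\ge6$;
\item[(f)] $r=4,\ 5,\ 6,\ 7$, if $m\ge3$ and $d=3$;
\item[(g)] $r=4,\ 6,\ 8,\ 10$, if $m\ge3$ and $d=4$;
\item[(h)] $r=4,\ 5,\ 7,\ 8,\ 10,\ 13$, if $m\ge3$ and $d=5$;
\item[(i)] $r=4,\ d-2,\ d,\ d+2,\ 2d-2,\ 2d,\ 3d-2$, if $m\ge3$ and $d\ge6$.
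\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv text of \cite[Theorem 1]{bb}, items (c) and (d) have one more term
each, $\sigma_{4,7}(X_{2,4})$ and $\sigma_{4,9}(X_{2,5})$, and every listed term
is said to be non-empty. By Theorem \ref{main} these two strata are empty. Thus
all nine equalities of \cite{bb} hold as printed, and so do all the assertions
of non-emptiness except these two. The two exceptions already conflict with
items (g) and (h) of \cite{bb}, because adding a variable changes neither rank
nor border rank.

Moreover, the scheme $\operatorname{Spec}\K[s,t]/(s^2,t^2)$, embedded in $\PP^3$
by $(1,s,t,st)$, is missing from the analysis in \cite[\S4.2]{bb}. Our proof
covers it, and it produces no new rank.
\end{remark}

The only earlier proof that we know is the one in \cite{bb}. It takes items (b)
and (c) from \cite{bgi} and \cite{kl}. For the remaining cases with $m\ge2$ it
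lists the positions of a scheme of degree $4$ in $\PP^2$ and $\PP^3$, and it
bounds the rank from below for each position by studying the postulation of a
union of two schemes. Normal forms of small border rank are studied in
\cite[\S10]{lt} and \cite{fos}, and a part of the case $k=5$ is settled in
\cite{b5}.

We replace the list of positions by one statement.

\begin{theorem}\label{dich}
Let $F\in S^dV$ be a non-zero form with $b(F)\le4$. Then
\[
r(F)\le e(F)\,d+2-b(F).
\]
If the inequality is strict, then $F=F'+F''$ with $F',F''\ne0$,
\[
b(F)=b(F')+b(F'')\quad\text{and}\quad r(F)=r(F')+r(F'').
\]
\end{theorem}

The seven numbers in \eqref{list} follow from Theorem \ref{dich} by a recursion
of three lines, which also recovers the two lists quoted from \cite{bgi}. Beyond
elementary algebra and geometry, we use only Sylvester's theorem, Bertini's
theorem on $\PP^1$ and the projectivity of the Hilbert scheme.

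The second half of Theorem \ref{dich} comes from the growth of products of
subspaces in an algebra, and this method is not ours. Linear versions of
Kneser's addition theorem were proved in \cite{hlx}, \cite[Theorem 3.3]{mz} and
\cite{bl}. For relations among distinct points, the corresponding statements are
the splitting theorem of Lovitz and Petrov \cite{lp} and the bound of H.~Li and
Liu \cite{ll}. Closest to our argument is the lower bound of J.~Li
\cite[Proposition 5.2]{li} for tensors defined by complex Frobenius algebras,
which builds on work of Holden \cite{ho} on Hankel tensors. Our Proposition
\ref{lower} is a symmetric variant of that bound, and it uses the same auxiliary
algebra. We prove it in full, by a shorter route: the inductive transform behind
the growth estimate used in \cite{li} is replaced by a remark on linear maps of
maximal rank, and no Frobenius or spanning hypothesis is needed. What makes the
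method decisive here is that, in border rank at most $4$, its threshold is also
an upper bound for the rank.

Section \ref{S1} describes the forms of border rank at most $4$ by means of
finite algebras. Section \ref{S2} gives decompositions supported on a rational
curve or on two lines, and Section \ref{S3} contains the growth lemma. In
Section \ref{S4} we prove Theorem \ref{dich}, and in Section \ref{S5} we deduce
Theorem \ref{main}.

\section{Preliminaries}\label{S1}

\begin{remark}\label{basic}
We use the following facts freely.

(i) Rank and border rank are subadditive. Neither is increased by a linear map
between spaces of forms that sends powers of linear forms to powers of linear
forms. In particular, if $F\in S^dV'$ with $V'\subseteq V$, then projecting $V$
onto $V'$ shows that $r(F)$ and $b(F)$ may be computed in $V'$.

(ii) The partial derivatives of $F$ of a fixed order span a space of dimension
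at most $b(F)$. Indeed, the bound is clear for sums of $b(F)$ powers, and it is
a closed condition. The first derivatives span a space of dimension $e(F)+1$,
so $e(F)\le b(F)-1$.
\end{remark}

Sylvester's theorem (\cite{cs}, \cite[Theorem 4.1]{lt}) says that a non-zero
binary form $G$ of degree $n\ge1$ and border rank $k$ has rank $k$ or $n+2-k$,
and that $k\le n+2-k$. We only need the consequence
\begin{equation}\label{syl}
r(G)\le n+2-b(G).
\end{equation}
Since forms of border rank $1$ have rank $1$, it implies $r(G)\le n$.

\begin{notation}
An \emph{algebra} is a finite-dimensional commutative $\K$-algebra with $1$. It
is a product of local algebras, so it has finitely many idempotents and finitely
many maximal ideals. If $U$ and $W$ are linear subspaces of an algebra, then
$UW$ is the span of the products $uw$ with $u\in U$ and $w\in W$. We set
$U^0=\K$ and $U^{j+1}=UU^j$.
\end{notation}

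\begin{definition}
Let $A$ be an algebra and let $\xi=a_0x_0+\cdots+a_mx_m\in A\otimes V$ be a
linear form with coefficients in $A$. Its \emph{coefficient space} is
$U=\langle a_0,\dots,a_m\rangle\subseteq A$. Let $\lambda\colon A\to\K$ be a
linear functional, which we apply to polynomials coefficient by coefficient. We
call $(A,\xi,\lambda)$ a \emph{presentation} of $F\in S^dV$, of \emph{length}
$\dim A$, if $U$ contains a unit and
\[
F=\lambda(\xi^d).
\]
\end{definition}

This is the usual algebraic description of a point in the span of a finite
scheme; compare the evaluation tensors of \cite{fos}. Presentations of $F'$ and
$F''$ over $A'$ and $A''$ give a presentation of $F'+F''$ over $A'\times A''$.
Conversely, an idempotent $\eps\ne0,1$ of $A$ gives
\[
F=F_\eps+F_{1-\eps},\qquad\text{where } F_\eps:=\lambda(\eps\,\xi^d),
\]
and $F_\eps$ has a presentation over the algebra $\eps A$.

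The next lemma is known (see \cite[Proposition 2.5]{bubu} for the main point).
We include a proof.

\begin{lemma}\label{pres}
Let $F\ne0$ and $1\le k\le4$. Then $b(F)\le k$ if and only if $F$ has a
presentation of length at most $k$. In a presentation of length $b(F)\le 4$, the
kernel of $\lambda$ contains no non-zero ideal, and $A$ is isomorphic either to
$\K[t]/(q)$ for a monic polynomial $q$ or to $\K[s,t]/(s^2,t^2)$.
\end{lemma}

\begin{proof}
Let $Z\subset\PP(V)$ be a $0$-dimensional scheme of degree $k$. Choose
coordinates so that $Z$ lies in the affine chart of the points
$[x_0+a_1x_1+\cdots+a_mx_m]$. View the $a_i$ as elements of
$A=H^0(\mathcal O_Z)$ and set $\xi=x_0+\sum a_ix_i$. The forms $\lambda(\xi^d)$,
$\lambda\in A^*$, make up the cone over $\langle\nu_{m,d}(Z)\rangle$. Since $U$
contains $1$ and generates $A$, the chain $U^0\subseteq U^1\subseteq\cdots$
increases strictly until it reaches $A$. As $d\ge k-1$, we get $U^d=A$, so
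$\langle\nu_{m,d}(Z)\rangle$ has dimension $k-1$ for every $Z$. These spans
therefore form a projective bundle over the Hilbert scheme of $k$ points, and
their union is closed. It contains all points of rank at most $k$, hence it
contains $\sigma_k(X_{m,d})$. This proves the ``only if'' part.

Now take a presentation of $F$ of minimal length $\ell$, and assume $\ell\le4$.
No non-zero ideal lies in $\ker\lambda$, since otherwise we could pass to the
quotient. Every subspace of the socle of a local factor of $A$ is an ideal, so
each local factor has a $1$-dimensional socle. If all local factors have the
form $\K[t]/(t^j)$, then $A\cong\K[t]/(q)$ by the Chinese remainder theorem.
Otherwise the maximal ideal $\mathfrak m$ of some local factor has
$\dim\mathfrak m/\mathfrak m^2\ge2$, and the condition on the socle gives
$\mathfrak m^2\ne0$. As $\ell\le4$, this factor is all of $A$, with
$\dim\mathfrak m/\mathfrak m^2=2$ and $\dim\mathfrak m^2=1$. The socle is then
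$\mathfrak m^2$, so multiplication is a non-degenerate symmetric bilinear form
on $\mathfrak m/\mathfrak m^2$. A basis of isotropic vectors gives
$A\cong\K[s,t]/(s^2,t^2)$.

It remains to show that $b(F)\le\ell$. Deform $A$ by varying the monic
polynomial $q$, or to $\K[s,t]/(s^2-c,t^2-c)$ with $c\in\K$, and keep fixed the
coordinates of $\xi$ and $\lambda$ in the monomial basis. The form
$\lambda(\xi^d)$ depends polynomially on the parameters. For general parameters
the algebra is $\K^\ell$, and the form has rank at most $\ell$. Hence
$b(F)\le\ell$. By the first part, $\ell=b(F)$.
\end{proof}

\section{Useful decompositions}\label{S2}

As in \cite{bgi} and \cite{bb}, the upper bounds come from points on a rational
curve or on a pair of lines.

\begin{proposition}\label{curve}
Let $e\ge1$. Assume that $F\ne0$ has a presentation over $\K[t]/(q)$ whose
coefficient space is spanned by $1,t,\dots,t^e$. Then $r(F)\le ed+2-b(F)$.
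\end{proposition}

\begin{proof}
Lift $\xi$ to $\xi(t)=L_0+tL_1+\cdots+t^eL_e$ with $L_i\in V$, and set $n=ed$.
Every binary form of degree $n$ equals $h((x+ty)^n)$ for a unique linear
functional $h$ on $\K[t]_{\le n}$. The linear map
\[
h\bigl((x+ty)^n\bigr)\longmapsto h\bigl(\xi(t)^d\bigr)
\]
sends $(x+ay)^n$ to $\xi(a)^d$ and $y^n$ to $L_e^d$, so it increases neither
rank nor border rank. It sends $G=\lambda((x+ty)^n)$ to $F$. By \eqref{syl},
\[
r(F)\le r(G)\le n+2-b(G)\le n+2-b(F).\qedhere
\]
\end{proof}

\begin{proposition}\label{quadric}
For all linear forms $x,y,z$ and all $c\in\K$, the form $x^{d-2}(yz+cx^2)$ has
rank at most $2d-2$.
\end{proposition}

\begin{proof}
We may assume $x,y,z$ independent. Write $yz=y_1^2+y_2^2$ and $c=c_1+c_2$ with
$c_1c_2\ne0$. It is enough to show that each binary form
$G_i=x^{d-2}(y_i^2+c_ix^2)$ has rank at most $d-1$. If $d\ge4$, the three second
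derivatives of $G_i$ are independent, so $b(G_i)\ge3$ and \eqref{syl} applies.
If $d=3$, then $G_i$ is a multiple of $(ax+y_i)^3+(ax-y_i)^3$, where $a^2=3c_i$.
\end{proof}

In the next proof we decompose a derivative and then integrate, as in
\cite{bs}.

\begin{proposition}\label{power}
Let $F$ be a ternary form of degree $d$ with $b(F)\ge4$. Assume that
$\partial F=x^{d-1}$ for a directional derivative $\partial$ and a linear form
$x\ne0$. Then $r(F)\le2d-2$.
\end{proposition}

\begin{proof}
If $\partial x\ne0$, then $F$ is a multiple of $x^d$ plus a form killed by
$\partial$, which is a binary form. Hence $r(F)\le 1+d\le2d-2$.

If $\partial x=0$, choose coordinates $x,y,z$ with
$\partial=\partial/\partial z$. Then $F=x^{d-1}z+G(x,y)$. Set
$H=\partial^2G/\partial y^2$. If $H$ were a multiple of $x^{d-2}$, we would have
$F=x^{d-1}L+cx^{d-2}y^2$ with $L\in V$. This is the coefficient of $t^2$ in
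$(x+aty+t^2L/d)^d$, where $\binom d2a^2=c$. So $F$ would have a presentation
over $\K[t]/(t^3)$, contrary to Lemma \ref{pres}. Thus $H$ is not a multiple of
$x^{d-2}$.

We claim that $H=\sum_{i=1}^{d-2}c_i(y+a_ix)^{d-2}$ for some $a_i,c_i\in\K$.
This is clear if $[H]$ lies on the rational normal curve of $(d-2)$-th powers.
Otherwise the hyperplanes through $[H]$ cut on this curve a linear system without
base points. By Bertini's theorem a general one meets the curve in $d-2$ distinct
points different from $[x^{d-2}]$. These points span the hyperplane, which proves
the claim.

Integrating twice with respect to $y$, we obtain
\[
F=x^{d-1}L+\sum_{i=1}^{d-2}\frac{c_i}{d(d-1)}\,(y+a_ix)^d
\]
with $L\in V$. The first term is a binary form, so $r(F)\le d+(d-2)$.
\end{proof}

\section{Lemmas}\label{S3}

We begin with a classical fact on spaces of matrices (cf.\ \cite{fl}).

\begin{lemma}\label{maxrank}
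Let $\mathcal M$ be a linear space of linear maps between two finite-dimensional
vector spaces, and let $M\in\mathcal M$ have maximal rank. Then
$M'(\ker M)\subseteq\operatorname{im}M$ for every $M'\in\mathcal M$.
\end{lemma}

\begin{proof}
Let $Mv_1,\dots,Mv_\rho$ be a basis of $\operatorname{im}M$. Suppose that $Mv=0$
and $M'v\notin\operatorname{im}M$. The $\rho+1$ vectors
$(M+cM')v_1,\dots,(M+cM')v_\rho,M'v$ are independent for $c=0$, hence for some
$c\ne0$. For such $c$ they all lie in the image of $M+cM'$, which contradicts
maximality.
\end{proof}

\begin{lemma}\label{growth}
Let $R$ be an algebra with nilradical $N$. Let $U,W\subseteq R$ be subspaces,
each containing a unit, and let $\overline U$ be the image of $U$ in $R/N$. If
\[
\dim UW\le\dim W+\dim\overline U-2,
\]
then $\eps UW\subseteq UW$ for some idempotent $\eps\ne0,1$ of $R$.
\end{lemma}

\begin{proof}
The linear maps
\[
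M_{u,w}\colon U\oplus W\to UW,\qquad (u',w')\mapsto u'w-uw',
\]
depend linearly on $(u,w)\in U\oplus W$. The pairs of units $(u,w)$ for which
$M_{u,w}$ has maximal rank form a dense open subset $\Omega$ of $U\oplus W$.

Fix $(u,w)\in\Omega$ and let $I$ be the image of $M_{u,w}$. The kernel of
$M_{u,w}$ consists of the pairs $(hu,hw)$ with $h\in H:=u^{-1}U\cap w^{-1}W$.
Hence
\[
\dim H\ge\dim U+\dim W-\dim UW\ge\dim(U\cap N)+2\ge\dim(H\cap N)+2,
\]
where the last step uses $u(H\cap N)\subseteq U\cap N$. So there is $h\in H$
outside $\K+N$. Its minimal polynomial has at least two distinct roots, and
therefore $\K[h]$ contains an idempotent $\eps\ne0,1$. By Lemma \ref{maxrank},
for all $(u',w')\in U\oplus W$ we have
\[
h\,M_{u,w}(u',w')=-M_{u',w'}(hu,hw)\in I .
\]
Thus $hI\subseteq I$, and so $\eps I\subseteq I$. Since $uw\in I\subseteq UW$, we
get $\eps uw\in UW$.

We have shown that $\Omega$ is covered by the finitely many closed sets
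$\{(u,w)\mid\eps uw\in UW\}$, where $\eps\ne0,1$ is an idempotent. Since
$U\oplus W$ is irreducible, one of them is the whole space.
\end{proof}

\section{Preparation for the proof of the main theorem}\label{S4}

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $F\ne0$ and $b(F)\le4$, then $r(F)\le e(F)\,d+2-b(F)$.
\end{proposition}

\begin{proof}
Set $e=e(F)$ and $k=b(F)$. The case $e=0$ is trivial and the case $e=1$ is
\eqref{syl}, so let $e\ge2$. We may assume $\dim V=e+1$. Take a presentation
$(A,\xi,\lambda)$ of length $k$, with coefficient space $U$. The elements of $U$
are the directional derivatives $\partial\xi$, and
\begin{equation}\label{der}
\partial F=d\,\lambda\bigl((\partial\xi)\,\xi^{d-1}\bigr).
\end{equation}
All variables are essential, so $\partial\mapsto\partial\xi$ is injective and
$\dim U=e+1$. Hence either $U=A$, or $(k,e)=(4,2)$ and $U$ is a hyperplane of
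$A$. By Lemma \ref{pres}, the following three cases are exhaustive.

\quad (a) \emph{$U$ is a hyperplane containing a non-zero ideal.} Then $U$
contains a minimal ideal, which is a line $\K a$, and $\lambda(a)\ne0$ by Lemma
\ref{pres}. We have $a\xi=ax$ for some $x\in V$, and $x\ne0$ because $U$ contains
a unit. Choose $\partial$ with $\partial\xi=a$. Then \eqref{der} gives
$\partial F=d\,\lambda(a)\,x^{d-1}$, and Proposition \ref{power} gives
$r(F)\le2d-2$.

\quad (b) \emph{We are not in case {\rm(a)} and $A=\K[t]/(q)$.} If $U=A$, then
$U=\langle1,t,\dots,t^e\rangle$ and Proposition \ref{curve} applies. Otherwise
write $U=\ker\mu$ with $\mu\in A^*$. Since $U$ contains no non-zero ideal, the
bilinear form $\mu(aa')$ on $A$ is non-degenerate. So there is $u\in A$ such that
the functional $a\mapsto\mu(ua)$ has kernel $U_0=\langle1,t,t^2\rangle$. The
annihilator of $u$ is an ideal contained in $U_0$. It is zero, because any
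non-zero element of $U_0$ has a multiple of degree $3$, while $\deg q=4$. Hence
$u$ is a unit and $U=uU_0$. Now apply Proposition \ref{curve} to the presentation
of $F$ given by $u^{-1}\xi$ and $a\mapsto\lambda(u^da)$.

\quad (c) \emph{We are not in case {\rm(a)} and $A=\K[s,t]/(s^2,t^2)$.} Write
$\xi=x+sy+tz+stw$ with $x,y,z,w\in V$. Then
\begin{equation}\label{st}
\xi^d=x^d+d\,x^{d-1}(sy+tz+stw)+d(d-1)\,st\,x^{d-2}yz .
\end{equation}
The line $\K st$ is an ideal, so $\lambda(st)\ne0$. Up to a non-zero scalar we
thus have $F=x^{d-2}(yz+xL)$ with $L\in V$. If $e=3$, Proposition \ref{quadric}
gives $r(F)\le(2d-2)+r(x^{d-1}L)\le3d-2$. If $e=2$, then $x,y,z$ span $V$:
otherwise some $\partial\ne0$ kills them, and $\partial\xi\in U$ spans the ideal
$\K st$. So $L=c_0x+c_1y+c_2z$ and
\[
yz+xL=(y+c_2x)(z+c_1x)+(c_0-c_1c_2)x^2 .
\]
Proposition \ref{quadric} gives $r(F)\le2d-2$.
\end{proof}

\subsection{The lower bound}

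The next proposition holds for presentations of any length; compare
\cite[Proposition 5.2]{li}.

\begin{proposition}\label{lower}
Let $(A,\xi,\lambda)$ be a presentation of $F\ne0$. If
\[
r(F)<e(F)\,d+2-\dim A,
\]
then $r(F)=r(F_\eps)+r(F_{1-\eps})$ for some idempotent $\eps\ne0,1$ of $A$.
\end{proposition}

\begin{proof}
Set $e=e(F)$ and $r=r(F)$, and write $F=L_1^d+\cdots+L_r^d$. Define
\[
R=A\times\K^r,\qquad \eta=(\xi,L_1,\dots,L_r)\in R\otimes V,\qquad
\mu(a,c_1,\dots,c_r)=\lambda(a)-\sum c_i .
\]
Let $U\subseteq R$ be the coefficient space of $\eta$. Its image in $A$ contains
a unit and all the $L_i$ are non-zero. So $U$ lies in no maximal ideal of $R$,
and a general element of $U$ is a unit. The image of $U$ in the reduced algebra
$\K^r$ has dimension $\dim\langle L_1,\dots,L_r\rangle\ge e+1$. In the notation
of Lemma \ref{growth}, this gives $\dim\overline U\ge e+1$.

The coefficients of $\eta^d$ span $U^d$, because the characteristic is $0$.
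Since $\mu(\eta^d)=0$, the non-zero functional $\mu$ vanishes on $U^d$. Hence
\[
\dim U^d\le\dim A+r-1\le ed .
\]
As $\dim U^0=1$, there is $j$ with $0\le j<d$ and
$\dim U^{j+1}\le\dim U^j+e-1$. By Lemma \ref{growth} with $W=U^j$,
multiplication by some idempotent $\theta\ne0,1$ of $R$ preserves $U^{j+1}$.
It then preserves $U^d=U^{j+1}U^{d-j-1}$, and so $\mu(\theta\eta^d)=0$.

Write $\theta=(\eps,\chi)$, where $\eps$ is an idempotent of $A$ and $\chi$ is
the characteristic vector of a set $J\subseteq\{1,\dots,r\}$. We have obtained
\[
F_\eps=\sum_{i\in J}L_i^d,\qquad F_{1-\eps}=\sum_{i\notin J}L_i^d .
\]
Thus $r(F_\eps)+r(F_{1-\eps})\le r$, and equality holds by subadditivity.
Finally, if $\eps$ were $0$ or $1$, then one of these two sums would be zero but
non-empty, because $\theta\ne0,1$. This is excluded by the minimality of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
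The inequality is Proposition \ref{upper}. If it is strict, apply Proposition
\ref{lower} to a presentation of length $b(F)$, and set $F'=F_\eps$ and
$F''=F_{1-\eps}$. By Lemma \ref{pres},
\[
b(F)\le b(F')+b(F'')\le\dim\eps A+\dim(1-\eps)A=b(F).
\]
So $b(F')=\dim\eps A>0$ and $b(F'')=\dim(1-\eps)A>0$, and their sum is $b(F)$.
\end{proof}

\section{Proof of the main theorem}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
We show first that \eqref{list} is necessary, and then that every value allowed
by \eqref{list} occurs.

\textbf{\quad (I) No other rank occurs.} Let $T_k$ be the set of ranks of the
forms in $S^dV$ of border rank $k$. Clearly $T_1=\{1\}$. If $2\le k\le4$, such a
form has $1\le e(F)\le k-1$, and Theorem \ref{dich} gives in turn
\begin{align*}
T_2&\subseteq\{d\}\cup(T_1+T_1)=\{2,\,d\},\\
T_3&\subseteq\{d-1,\,2d-1\}\cup(T_1+T_2)\subseteq\{3,\,d-1,\,d+1,\,2d-1\},\\
T_4&\subseteq\{d-2,\,2d-2,\,3d-2\}\cup(T_1+T_3)\cup(T_2+T_2).
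\end{align*}
The last two sumsets lie in $\{4,d,d+2,2d\}$. Moreover, if $b(F)=4$, then
$e(F)\le\min\{m,3\}$ and $4\le r(F)\le e(F)\,d-2$. This proves that \eqref{list}
is necessary.

\textbf{\quad (II) The rank $4$ occurs.} Condition \eqref{list} allows $r=4$
when $m\ge2$ or $d\ge6$. By Remark \ref{basic}(i) it is enough to consider $m=2$,
and $m=1$ with $d\ge6$. In these cases
$\dim\sigma_3(X_{m,d})\le3m+2<\dim\PP(S^dV)$. If all sums of four powers lay in
the cone over $\sigma_3(X_{m,d})$, this closed cone would be stable under adding
powers, and it would be all of $S^dV$. Hence $\sigma_{4,4}(X_{m,d})\ne\emptyset$.

For the equality in (b), consider the map $(L_1,\dots,L_4)\mapsto\sum L_i^3$ at
the point $(x,y,z,x+y+z)$. The image of its differential is $\sum L_i^2V$. This
space contains all cubic monomials other than $xyz$, and it contains
$x(x+y+z)^2$, so it equals $S^3V$. The map is therefore dominant, and
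$\sigma_4(X_{2,3})=\PP^9$.

\textbf{\quad (III) The other ranks occur.} Let $x,y,z,w$ be independent
variables, and set $A_j=\K[t]/(t^j)$ and $B=\K[s,t]/(s^2,t^2)$. Every value
$r>4$ allowed by \eqref{list} appears in the last column of the following table,
in a row with $e\le m$ whose condition on $d$ is satisfied.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
\text{form}&\text{degree}&\text{algebra}&e&\text{rank}\\ \hline
F_1=x^{d-3}y^3&d\ge6&A_4&1&d-2\\
F_2=x^{d-2}yz&d\ge4&B&2&2d-2\\
F_3=x^{d-2}yz+x^{d-1}w&d\ge3&B&3&3d-2\\
F_4=x^{d-2}y^2+z^d&d\ge4&A_3\times\K&2&d\\
F_5=x^{d-1}y+z^{d-1}w&d\ge3&A_2\times A_2&3&2d\\
F_6=x^{d-1}y+z^d+(x+z)^d&d\ge4&A_2\times\K\times\K&2&d+2\\
F_7=x^{d-1}y+z^d+w^d&d\ge3&A_2\times\K\times\K&3&d+2
\end{array}
\]
It remains to check that these forms have border rank $4$ and the stated ranks.

The monomial $x^{d-j}y^j$ has a presentation over $A_{j+1}$ with $\xi=x+ty$.
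Formula \eqref{st}, with $w$ replaced by $0$ or by $(d-1)w$, gives presentations
of $F_2$ and $F_3$ over $B$. Taking products, we get a presentation of each $F_i$
over the listed algebra, which has dimension $4$. On the other hand, in each row
the derivatives of order $4-e$ span a space of dimension $4$. This is immediate
for $e=1$ and $e=3$, and for $e=2$ we have the bases
\begin{align*}
F_2&:\quad x^{d-2},\ x^{d-3}y,\ x^{d-3}z,\ x^{d-4}yz;\\
F_4&:\quad x^{d-2},\ x^{d-3}y,\ x^{d-4}y^2,\ z^{d-2};\\
F_6&:\quad x^{d-2},\ x^{d-3}y,\ z^{d-2},\ (x+z)^{d-2}.
\end{align*}
Hence $b(F_i)=4$. Also $e(F_i)=e$, since a form in fewer than $e+1$ variables has
at most three independent derivatives of order $4-e$.

\emph{One local factor.} A local algebra has no idempotent other than $0$ and
$1$. So Propositions \ref{upper} and \ref{lower} give $r(F_i)=ed-2$ for
$i=1,2,3$. The same argument, with $A_2$ and $A_3$, gives $r(x^{d-1}y)=d$ and,
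for $d\ge4$, $r(x^{d-2}y^2)=d-1$.

\emph{Two local factors.} For the forms $F_4$, $F_5$ and $x^{d-1}y+z^d$, the
ranks of the two summands add up to $d$, $2d$ and $d+1$. These sums do not exceed
the thresholds in Proposition \ref{lower}, which are $2d-2$, $3d-2$ and $2d-1$.
If the rank of one of the forms were smaller than the corresponding sum, that
proposition would apply and make it equal to the sum. So the three ranks are $d$,
$2d$ and $d+1$.

\emph{Three local factors.} For $i=6,7$ we have $r(F_i)\le d+2\le ed-2$. If
$r(F_i)<d+2$, then by Proposition \ref{lower} one of the three summands splits
off additively. If it is $x^{d-1}y$, we get $r(F_i)=d+2$. If it is one of the two
powers, what remains is $x^{d-1}y+L^d$ with $x,y,L$ independent, and we get
$r(F_i)=1+(d+1)$. Both are contradictions, so $r(F_i)=d+2$.

Items (a)--(i) are obtained by writing out \eqref{list}.
\end{proof}

\end{document}
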